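\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{center}{\large A SCALAR PROOF OF ROMANOV'S THEOREM\\[3mm]
ON THE ORDER OF CANONICAL SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small\textbf{Abstract.} We derive Romanov's bound for the order of a canonical system by differentiating a sum of two norms, and its sharpness from a one-term recurrent inequality. Sharpness is obtained without loss in the exponent. The same tools give a short proof of his formula for the order of a string, and show that for strings his sufficient condition is also necessary.}
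\end{quote}
\bigskip

\textbf{Introduction.} On a finite interval $[0,L]$ consider the canonical system
\begin{equation}\label{can}
JY'=z\cH Y,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad z\in\C .
\end{equation}
Its Hamiltonian $\cH$ is a measurable function whose values are nonnegative $2\times2$ matrices of trace $1$. Denote by $M(x,z)$ the matrix solution equal to $I$ at $x=0$, and put $M(z)=M(L,z)$. The \textit{order} of the system $(\cH,L)$ is the infimum of those $d>0$ for which $\log\|M(z)\|=O(|z|^d)$ as $z\to\infty$. Equivalently, it is the common order of the four entries of $M$.

The main result of Romanov's paper \cite{R} bounds the order by the cost of approximating $\cH$ with step functions. The purpose of this note is to give a simpler proof of it. We begin by naming its hypothesis.

\begin{definition}
A weighted approximation of rank $N$ consists of points $0=x_0<\dots<x_N=L$ and, for $0\le j<N$, of weights $a_j\in(0,1]$ and projections $P_j=\langle\cdot,e_j\rangle e_j$, where $e_j\in\R^2$ are unit vectors. We associate with it the sums
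\begin{align*}
S_1&=\sum_{j=0}^{N-1}\frac1{a_j^2}\int_{x_j}^{x_{j+1}}\|\cH(t)-P_j\|\diff t,\\
S_2&=\sum_{j=0}^{N-1}a_j^2\,(x_{j+1}-x_j),\\
S_3&=\sum_{j=0}^{N-2}\log\Big(1+\frac{\|P_{j+1}-P_j\|}{a_ja_{j+1}}\Big),\\
S_4&=\log\frac1{a_0}+\log\frac1{a_{N-1}}+\sum_{j=0}^{N-2}\Big|\log\frac{a_{j+1}}{a_j}\Big| .
\end{align*}
The system is $d$-approximable if, with some constant $C$, every sufficiently large $R$ admits a weighted approximation such that
\[ S_1,\,S_2\le CR^{d-1},\qquad S_3,\,S_4\le CR^d . \]
\end{definition}

These four inequalities are conditions (i)--(iv) of \cite[Theorem 1]{R}.

\begin{theorem}\label{main}
1. If $0<d<1$ and $(\cH,L)$ is $d$-approximable, then $\|M(z)\|\le e^{K|z|^d}$ for some $K>0$ and all $z\in\C$.

2. Every $p\in(0,1)$ is the order of some $p$-approximable system.
\end{theorem}

Assertion 2 is slightly stronger than in \cite{R}, where the example is shown to be $(p+\varepsilon)$-approximable for all $\varepsilon>0$. Whether $\varepsilon=0$ is possible was asked in \cite[Section 3.3]{R}.

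The example is a \textit{string}, by which we mean a system whose Hamiltonian takes only the values $\fH_1=\operatorname{diag}(1,0)$ and $\fH_2=\operatorname{diag}(0,1)$. For a string, let $X_k$ be the set where $\cH=\fH_k$. Our argument also yields the next theorem, whose second assertion is \cite[Theorem 2]{R}. It is not needed for the proof of Theorem \ref{main}.

\begin{theorem}\label{str}
Let $(\cH,L)$ be a string.

1. For $0<d<1$, it is $d$-approximable if and only if $\log\|M(z)\|=O(|z|^d)$.

2. Its order is the infimum of those $d\in(0,1)$ for which, as $R\to\infty$, one can cover $(0,L)$ by $O(R^d)$ intervals $\omega_j$ with
\begin{equation}\label{cover}
\sum\sqrt{|\omega_j\cap X_1|\,|\omega_j\cap X_2|}=O(R^{d-1}).
\end{equation}
If there are no such $d$, the infimum is understood as $1$.
\end{theorem}

Let us recall the existing proofs. The upper bound in \cite{R} develops de Branges' estimate of the exponential type \cite{dB}. On each interval the system is conjugated by a rotation, which brings $JP_j$ to Jordan form, and by a dilation. One then estimates the conjugated coefficient and the transition matrices between consecutive frames. Pruckner and Woracek \cite[Section 4]{PW} obtained a sharper bound along the same lines. The lower bound for the example is proved in \cite{R}, and in greater generality in \cite[Section 2]{PW}, from Green's identity, the reality of the zeros of certain polynomials, a computation of their leading coefficients, and the relation between Taylor coefficients and growth; compare \cite{BS}. The formula for strings is based in \cite{R} on lemmas of Kats \cite{K}. More recently, Langer, Reiffenstein and Woracek \cite{LRW} found two-sided estimates for general Hamiltonians, which rest on bounds for Weyl coefficients. The subject is surveyed in \cite{RW}.

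We keep from \cite{R} the plan of applying Gronwall's lemma interval by interval with a loss at each division point, and the idea of an alternating example with lengths decaying like a power. The difference is that we do not transform the system, so there are no angles, normal forms or transition matrices to estimate. The upper bound comes from the triangle inequality applied to the scalar function
\[ a_j^{-1}\|P_jM\|+a_j\|M\| . \]
In the lower bound, all four ingredients listed above are replaced by the positivity of solutions of a string at imaginary $z$. This positivity is classical \cite{KK}, and it also appears in \cite[Section 5]{R}. No theory of entire functions and no result of the cited papers is used in our proofs.

Section 1 records the positivity. Theorem \ref{main} is proved in Section 2 and discussed in Section 3, and Section 4 contains the proof of Theorem \ref{str}. Matrices carry the operator norm, $|\omega|$ is the Lebesgue measure of a set $\omega$, and $\chi_k$ is the indicator of $X_k$. Relations involving derivatives hold almost everywhere. Recall that if a matrix function $A$ is absolutely continuous, then so is $\|A\|$, and $\|A\|'\le\|A'\|$.

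\section{Strings on the imaginary axis}

\begin{proposition}\label{pos}
Given a string and $R>0$, define $f$ and $g$ by
\begin{equation}\label{fg}
f'=R\chi_2\,g,\qquad g'=R\chi_1 f,\qquad f(0)=g(0)=1 .
\end{equation}
Then $f$ and $g$ are nondecreasing, and $f(L)^2+g(L)^2\le2\|M(iR)\|^2$.
\end{proposition}

\begin{proof}
The Picard iterations for (\ref{fg}) are positive, so $f,g\ge0$ and $f',g'\ge0$. The vector $Y=(f,-ig)^T$ satisfies $JY'=(ig',f')^T=iR\,\cH Y$. Hence $Y(L)=M(iR)Y(0)$, where $\|Y(0)\|^2=2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The estimate.} We show that for every weighted approximation and every $z$
\begin{equation}\label{est}
\log\|M(z)\|\le|z|\,(2S_1+S_2)+S_3+S_4+\log2 .
\end{equation}
Write $M=M(x,z)$, $h_j=\|\cH(x)-P_j\|$, and put
\[ F_j(x)=a_j^{-1}\|P_jM\|+a_j\|M\| . \]
Thus $\|P_jM\|\le a_jF_j$ and $\|M\|\le F_j/a_j$.

$1^\circ$. \textit{Growth of $F_j$.} By (\ref{can}),
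\[ M'=-zJP_jM-zJ(\cH-P_j)M . \]
Since $Je_j\perp e_j$, we have $P_jJP_j=0$, so the first term does not contribute to $P_jM'$. Therefore, using $a_j\le1$,
\begin{align}
F_j'&\le|z|\,a_j^{-1}h_j\|M\|+|z|\,a_j\big(\|P_jM\|+h_j\|M\|\big)\notag\\
&\le|z|\,\big(2a_j^{-2}h_j+a_j^2\big)F_j .\label{flow}
\end{align}

$2^\circ$. \textit{Passage from $F_j$ to $F_{j+1}$.} Let $q_j\ge1$ be the larger of the ratios $a_j/a_{j+1}$ and $a_{j+1}/a_j$. From $\|P_{j+1}M\|\le\|P_jM\|+\|P_{j+1}-P_j\|\,\|M\|$ we get
\begin{equation}\label{jump}
F_{j+1}\le q_jF_j+\frac{\|P_{j+1}-P_j\|}{a_{j+1}}\|M\|
\le q_j\Big(1+\frac{\|P_{j+1}-P_j\|}{a_ja_{j+1}}\Big)F_j .
\end{equation}

Start with $F_0(0)\le2/a_0$, integrate (\ref{flow}) over each $(x_j,x_{j+1})$, apply (\ref{jump}) at each interior point $x_{j+1}$, and finish with $\|M(z)\|\le F_{N-1}(L)/a_{N-1}$. The result is (\ref{est}).

Now let the system be $d$-approximable. Taking $R=|z|$ in the definition, we obtain $\log\|M(z)\|\le(5C+1)|z|^d$ for $|z|$ greater than some $R_0\ge1$. For $|z|\le R_0$ the inequality $\|M\|'\le|z|\,\|M\|$ gives $\log\|M(z)\|\le L|z|\le LR_0^{1-d}|z|^d$. This proves assertion 1.

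\subsection{Sharpness.} Put $\delta_k=k^{-1/p}$, $b_0=0$, $b_k=\delta_1+\dots+\delta_k$ and $L=\lim b_k$. On $(b_{k-1},b_k)$ let $\cH=\fH_1$ if $k$ is odd, and $\cH=\fH_2$ if $k$ is even.

\textit{The order is at least $p$.} With $f,g$ from Proposition \ref{pos}, let $w_k=g(b_k)$ for odd $k$ and $w_k=f(b_k)$ for even $k$. Then $w_0=1$, and integration of (\ref{fg}) over $(b_{k-1},b_k)$ gives
\[ w_k\ge R\delta_k\,w_{k-1}. \]
Here $R\delta_k\ge2$ as long as $k\le n=\lfloor(R/2)^p\rfloor$. Hence $\sqrt2\,\|M(iR)\|\ge w_n\ge2^n$, as required.

\textit{The system is $p$-approximable.} For $R\ge1$ take $N=\lceil R^p\rceil$, $x_N=L$, and for $0\le j<N$
\[ x_j=b_j,\qquad P_j=\cH|_{(b_j,b_{j+1})},\qquad
a_j^2=\frac{\delta_N}{\delta_{j+1}}=\Big(\frac{j+1}N\Big)^{1/p}. \]
The weights increase to $a_{N-1}=1$. The approximation is exact except on the last interval, whose length is $T=\sum_{k\ge N}\delta_k=O(N^{1-1/p})$. So
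\[ S_1\le T,\qquad S_2=(N-1)\delta_N+T, \]
and both are $O(N^{1-1/p})=O(R^{p-1})$. Further,
\[ S_3\le\sum_{j=0}^{N-1}\log\frac2{a_j^2}=N\log2+\frac1p\log\frac{N^N}{N!},
\qquad S_4=\frac1p\log N , \]
and both are $O(N)=O(R^p)$, because $N^N/N!\le e^N$.

By assertion 1 the order is at most $p$, so it equals $p$. Theorem \ref{main} is proved. \hfill$\Box$

\section{Comments on Theorem \ref{main}}

\subsection{Generality} The proof of (\ref{est}) uses neither the positivity of $\cH$ nor the size of the matrices. The estimate holds, with the same constants, for $2n\times2n$ systems with the standard symplectic $J$ and any summable $\cH$, provided the $P_j$ are orthogonal projections with $P_jJP_j=0$.

\subsection{Comparison with the bound of Pruckner and Woracek} If $\cH(x)$ projects onto a real vector making an angle $\varphi$ with $e_j$, then $h_j=|\sin\varphi|$. The essential gain in \cite{PW} is the replacement of this quantity by $\sin^2\varphi$. The functions $F_j$ give this too. Put $s_j=\|\cH^{1/2}(I-P_j)\|$, so that $s_j^2=\sin^2\varphi$ in the case just described. Since $P_jJ=P_jJ(I-P_j)$, we have
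\[ \|P_jM'\|\le|z|\,s_j\|\cH^{1/2}M\|,\qquad \|M'\|\le|z|\,\|\cH^{1/2}M\|, \]
while $\|\cH^{1/2}M\|\le\|P_jM\|+s_j\|M\|\le(a_j+s_j/a_j)F_j$. Hence
\[ F_j'\le|z|\,(a_j+s_j/a_j)^2F_j\le2|z|\,(a_j^{-2}s_j^2+a_j^2)F_j . \]
Thus in (\ref{est}) one may replace the integrand of $S_1$ by $s_j^2$, at the price of doubling $S_2$.

\subsection{The exponent in the example} In \cite{R} all weights but the last are equal to one power of $R$. Every jump of the approximant then adds a multiple of $\log R$ to $S_3$, and this is the source of $\varepsilon$. Our weights make the terms of $S_2$ equal instead, apart from the last one, and the average cost of a jump stays bounded.

\section{Proof of Theorem \ref{str}}

For a string, a suitable weighted approximation can be read off from the functions $f$ and $g$.

\begin{lemma}\label{conv}
For every string and every $R>0$ there is a weighted approximation of rank $N\le1+2\log_2\|M(iR)\|$ with
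\[ S_1\le N/R,\qquad S_2\le2N/R,\qquad S_3\le N,\qquad S_4\le N, \]
whose intervals $\omega_j=[x_j,x_{j+1}]$ satisfy $|\omega_j\cap X_1|\,|\omega_j\cap X_2|\le R^{-2}$.
\end{lemma}

\begin{proof}
The product $fg$ increases strictly from $1$, and $f(L)g(L)\le\|M(iR)\|^2$ by Proposition \ref{pos}. Let $N=\lceil\log_2(f(L)g(L))\rceil$ and $x_N=L$, and for $j<N$ define $x_j$ by $f(x_j)g(x_j)=2^j$. On $\omega_j$ each of the nondecreasing functions $f,g$ at most doubles. So the numbers $t_j=\log(f(x_j)/g(x_j))$ satisfy
\begin{equation}\label{t}
t_0=0,\qquad|t_{j+1}-t_j|\le\log2 .
\end{equation}
By (\ref{fg}), $R\,|\omega_j\cap X_1|\,f(x_j)\le g(x_{j+1})-g(x_j)\le g(x_j)$. Together with the symmetric inequality this reads
\[ R\,|\omega_j\cap X_1|\le e^{-t_j},\qquad R\,|\omega_j\cap X_2|\le e^{t_j}, \]
and the last claim of the lemma follows.

Set $a_j^2=e^{-|t_j|}$. Take $P_j=\fH_1$ if $t_j\le0$ and $P_j=\fH_2$ if $t_j>0$. The part of $\omega_j$ where $\cH\ne P_j$ has measure at most $a_j^2/R$, and $|\omega_j|\le2/(Ra_j^2)$. This gives the bounds for $S_1$ and $S_2$. From (\ref{t}) we get $S_4\le(N-1)\log2$. Finally, if $P_j\ne P_{j+1}$, then $|t_j|+|t_{j+1}|=|t_{j+1}-t_j|\le\log2$, so every term of $S_3$ is at most $\log(1+\sqrt2)<1$.
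\end{proof}

Assertion 1 follows from the lemma and Theorem \ref{main}. We turn to assertion 2.

\textit{The infimum does not exceed the order.} If $d<1$ is greater than the order, the lemma provides $N=O(R^d)$ intervals for which the sum in (\ref{cover}) is at most $N/R$. If the order is $1$, there is nothing to prove.

\textit{The order does not exceed the infimum.} Here we follow \cite{R}, with slightly different weights. The order is always at most $1$, so suppose that the coverings exist for some $d<1$. By shrinking and discarding intervals we turn each covering into a partition with $N=O(R^d)$ intervals $\omega_j$ of positive length, still subject to (\ref{cover}). Let $P_j$ be a value taken by $\cH$ on at least half of $\omega_j$, let $m_j$ be the measure of the rest of $\omega_j$, and put
\[ a_j^2=\max\Big\{\sqrt{m_j/|\omega_j|},\ 1/R\Big\}. \]
Both $S_1$ and $S_2$ are at most $\sum\sqrt{m_j|\omega_j|}+L/R$. This is $O(R^{d-1})$, because $m_j|\omega_j|\le2\,|\omega_j\cap X_1|\,|\omega_j\cap X_2|$. Since $1/R\le a_j^2\le1$, we also have $S_3+S_4=O(N\log R)$. Now (\ref{est}) gives $\log\|M(z)\|=O(|z|^d\log|z|)$, and the order is at most $d$. \hfill$\Box$

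\end{document}
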